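\documentclass[12pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Anti-Sidorenko orientations of subcubic trees and spiders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oriented graph is tournament anti-Sidorenko if its homomorphism density in tournaments is asymptotically maximized by the random tournament. Fox, Himwich, Mani and Zhou conjectured that every tree has such an orientation. We prove the conjecture for every tree with no vertex of even degree larger than two, and in particular for all trees with maximum degree three. We also prove it for all spiders. The proofs rest on the sharp bound on the spectral radius of skew-symmetric matrices with entries between $-1$ and $+1$.
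\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the following extremal problem:
\emph{Can every tree be oriented so that the random tournament contains asymptotically the most copies of it?}
The answer is positive for paths, since Sah, Sawhney and Zhao~\cite{SSZ} showed that directed paths have this property. Directed cycles behave differently. Grzesik, Kr\'al', Lov\'asz and Volec~\cite{GKLV} proved that a directed cycle has the property exactly when its length is not a multiple of four, and the maximum for the remaining lengths was found by Fang and Huang~\cite{FH}.

We now make the question precise. For an oriented graph $H$ and a tournament $G$, let $t(H,G)$ be the probability that a uniformly random map from $V(H)$ to $V(G)$ is a homomorphism. We call $H$ \emph{tournament anti-Sidorenko} if
\[t(H,G)\le 2^{-|E(H)|}\]
for every tournament $G$.

\begin{conjecture}[Fox, Himwich, Mani and Zhou~\cite{FHMZ}]
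\label{conj:tree}
Every tree has a tournament anti-Sidorenko orientation.
\end{conjecture}

The conjecture was proven in~\cite{FHMZ} for trees with at most one vertex of even degree. He, Mani, Nie, Tung and Wei~\cite{HMNTW} proved it for caterpillars and showed that a minimal counterexample cannot have two isomorphic branches at the same vertex. They asked about the spider with legs of lengths two, three and four; a \emph{spider} is a tree with exactly one vertex of degree at least three. Chen, Clemen and Noel~\cite{CCN} then resolved the case of all spiders with three legs. Further anti-Sidorenko orientations of paths can be found in~\cite{CCN,CL}.

Our main result places no restriction on the number or the position of the branching vertices.

\begin{theorem}
\label{thm:main}
Every tree with no vertex of even degree larger than two has a tournament anti-Sidorenko orientation. In particular, Conjecture~\ref{conj:tree} holds for all trees with maximum degree at most three.
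\end{theorem}

The same estimates also handle spiders with any number of legs.

\begin{theorem}
\label{thm: spider}
Every spider has a tournament anti-Sidorenko orientation.
\end{theorem}

We do not prove Conjecture~\ref{conj:tree} in full: apart from the center of a spider, our estimates do not cover vertices of even degree four or more.

Our starting point is the approach of~\cite{GKLV} to cycles of length divisible by four. A tournament is written as the sum of the all-one matrix and a skew-symmetric matrix, and the normalized spectral radius of the latter is at most $2/\pi$. This decomposition was applied to oriented paths in~\cite{HMNTW}. The density of a tree with branching vertices is not a spectral quantity, so we express only the linear part of the density of each rooted subtree spectrally. In Section~\ref{sec:local}, we bound the non-linear part one vertex at a time. This reduces the problem to an inequality for a single polynomial on the interval $[0,4/\pi^2]$, and the polynomial does not depend on the tournament. In Section~\ref{sec:main}, we find an orientation satisfying this inequality by the standard technique of balancing vectors with random signs. Spiders are treated in Section~\ref{sec:spider}.

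\section{Preliminaries}
\label{sec:prelim}

This section introduces the operator associated with a tournament and the functions associated with a rooted tree. We write $x_+$ for $\max\{x,0\}$ and set
\[\gamma=4/\pi^2=0.40528\ldots\]

\subsection{Tournaments as operators}

Fix an $n$-vertex tournament $G$. For real functions on $V(G)$, we use the inner product $\ip{f}{g}=\frac1n\sum_i f(i)g(i)$ and the corresponding norm. Real numbers are identified with constant functions, and inequalities between functions are pointwise. A function $f$ is \emph{centered} if $\ip{1}{f}=0$.

Let $B_{ij}=1$ and $B_{ji}=-1$ for every edge of $G$ directed from $i$ to $j$, and let $B_{ii}=0$. Define operators $B$ and $J$ by $(Bf)(i)=\frac1n\sum_jB_{ij}f(j)$ and $Jf=\ip{1}{f}$. Note that $|Bf|\le\|f\|$ for every $f$, and that $0\le (J\pm B)f\le 2\ip{1}{f}$ if $f\ge 0$.

We use the following result from~\cite{GKLV}; for matrices of tournaments, also see~\cite{DLSS}.

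\begin{proposition}
\label{prop:radius}
The spectral radius of a skew-symmetric $n\times n$ matrix with entries in $[-1,1]$ is at most that of the skew-symmetric $n\times n$ matrix with all entries above the diagonal equal to $1$.
\end{proposition}

The latter matrix has spectral radius $\cot\frac{\pi}{2n}\le\frac{2n}{\pi}$, see e.g.~\cite{FH}. Since skew-symmetric matrices are normal, we get $\|Bf\|^2\le\gamma\|f\|^2$ for every $f$.

The irregularity of $G$ is measured by
\[b=B1,\qquad \lambda=\|b\|\qquad\mbox{and}\qquad\beta=\lambda^2.\]
The function $b$ is centered. Averaging the inequality $B_{ij}B_{ik}+B_{ji}B_{jk}+B_{ki}B_{kj}\le 1$ over all $i$, $j$ and $k$ gives $\beta\le 1/3$.

For a centered function $f$, let $Cf=Bf+\ip{b}{f}$. This is the projection of $Bf$ to the space of centered functions. So $C$ is a skew-symmetric operator on this space, and
\begin{equation}
\|Cf\|^2+\ip{b}{f}^2=\|Bf\|^2\le\gamma\|f\|^2.\label{eq:norm}
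\end{equation}
The operator $-C^2$ is symmetric and its eigenvalues lie in $[0,\gamma]$. Let $m$ be the measure on $[0,\gamma]$ that assigns to each eigenvalue the squared norm of the projection of $b$ to its eigenspace. For real polynomials $q$ and $p$ in a variable $x$, we write
\[[q,p]=q(-C^2)b+Cp(-C^2)b.\]
The two summands are orthogonal, and the second is orthogonal to $b$. Hence,
\begin{equation}
\ip{b}{[q,p]}=\int q\dd m,\quad \|[q,p]\|^2=\int (q^2+xp^2)\dd m,\quad C[q,p]=[-xp,q].\label{eq:spec}
\end{equation}
Applying \eqref{eq:norm} to $f=b$, we also obtain that
\begin{equation}
\int 1\dd m=\beta\qquad\mbox{and}\qquad\int x\dd m\le\beta(\gamma-\beta).\label{eq:moment}
\end{equation}

The polynomials $a_k(x)=\sum_{i=0}^{k-1}(-x)^i$, $k\ge 0$, will appear frequently. Note that $a_0=0$ and $a_{k+1}=1-xa_k$.

\begin{proposition}
\label{prop:poly}
The following holds on $[0,\gamma]$ for all $k,l\ge 0$ and $j\ge 1$.
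\begin{itemize}
\item $0=a_0\le 1-x=a_2\le a_4\le\cdots\le a_5\le a_3\le a_1=1$.
\item $0\le (x^ja_k)'\le jx^{j-1}$ and $-1\le a_k'\le 0$.
\item $|(x^ja_ka_l)'|\le jx^{j-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $2\gamma<1$, both $a_k$ and $(x^ja_k)'$ are alternating sums with terms non-increasing in absolute value. Together with $a_{k+1}'=-(xa_k)'$, this gives the first two items. The third follows from $(x^ja_ka_l)'=(x^ja_k)'a_l+x^ja_ka_l'$, where the first summand lies in $[0,jx^{j-1}]$ and the second in $[-x^j,0]$.
\end{proof}

\subsection{Rooted trees and envelopes}

Let $T$ be an oriented tree with a root $r$. For a vertex $c\ne r$, set $\eps_c=1$ if the edge between $c$ and its parent is directed towards $c$, and $\eps_c=-1$ otherwise. Sums and products over $c$ below range over the children of a vertex $v$. Define
\[f_v=\prod_c(J+\eps_cB)f_c,\]
so that $f_v=1$ if $v$ has no children. The numbers $1+B_{ij}$ are non-negative and equal to $2$ on the edges of $G$. Therefore,
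\begin{equation}
2^{|E(T)|}\,t(T,G)\le\ip{1}{f_r}.\label{eq:density}
\end{equation}

We compare $f_v$ with $1+y_v$, where the centered functions $y_v$ and $z_v$ and the numbers $\sigma_v$ and $\kappa_v$ are defined recursively by
\[\sigma_v=\sum_c\eps_c,\qquad z_v=\sum_c\eps_cy_c,\qquad y_v=\sigma_vb+Cz_v,\qquad\kappa_v=\ip{b}{z_v}.\]
These definitions give
\begin{equation}
\sum_c\eps_cB(1+y_c)=y_v-\kappa_v.\label{eq:linear}
\end{equation}

A vertex $v$ is \emph{balanced} if $\sigma_v=0$, which includes the case that $v$ has no children. It is \emph{unary} if it has exactly one child. In all oriented rooted trees considered below, each vertex is of one of these two kinds. An \emph{envelope} of $v$ consists of a number $K_v>0$ and a function $e_v$ such that
\[f_v\le K_v(1+y_v+e_v),\]
where $e_v=y_v^2/3$ if $v$ is balanced, and $e_v$ is centered if $v$ is unary. The \emph{value} of the envelope is $\Phi_v=\log K_v+\eta_v$, where
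\[\eta_v=\begin{cases}\frac23\|y_v\|^2&\mbox{if $v$ is balanced, and}\\ \|e_v\|&\mbox{if $v$ is unary.}\end{cases}\]
In both cases $(J\pm B)e_v\le\eta_v$. So, every envelope of a non-root vertex $c$ satisfies
\begin{equation}
0\le(J+\eps_cB)f_c\le K_c\left(1+\eta_c+\eps_cB(1+y_c)\right).\label{eq:edge}
\end{equation}

\section{Estimates at a single vertex}
\label{sec:local}

In this section, we construct an envelope of a vertex $v$ from given envelopes of its children. We omit the subscript $v$ in $y_v$, $z_v$ and $\kappa_v$.

\begin{lemma}
\label{lm:balanced}
If $v$ is balanced, then it has an envelope with
\[\Phi_v\le\sum_c\Phi_c-\kappa+\frac{\|z\|^2}{2}.\]
\end{lemma}

\begin{proof}
Every real $h$ satisfies
\begin{equation}
\exp(h)\le\exp(h^2/6)\left(1+h+h^2/3\right).\label{eq:exp}
\end{equation}
Indeed, the function $\log(1+h+h^2/3)-h+h^2/6$ vanishes at zero, and its derivative $h^3/(9+9h+3h^2)$ has the sign of $h$.

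Using \eqref{eq:edge}, the inequality $1+h\le\exp(h)$ and \eqref{eq:linear}, we get
\[f_v\le\exp\Big(\sum_c\Phi_c-\kappa+y\Big).\]
Since $y=Cz=Bz+\kappa$, it holds that $y^2\le(\|z\|+|\kappa|)^2\le\frac43\|z\|^2+4\kappa^2$. So \eqref{eq:exp} yields an envelope with
\[\Phi_v=\sum_c\Phi_c-\kappa+\frac29\|z\|^2+\frac23\left(\kappa^2+\|Cz\|^2\right).\]
The lemma follows from \eqref{eq:norm} as $2/9+2\gamma/3<1/2$.
\end{proof}

We next consider unary vertices. We use that every $d\ge 0$ satisfies
\begin{equation}
d-\frac{d^2}{2}\le\log(1+d)\le d-\frac{d^2}{2(1+d)}.\label{eq:log}
\end{equation}

\begin{lemma}
\label{lm:unary1}
If $v$ is unary and its child $c$ is balanced, then $v$ has an envelope with
\[\Phi_v\le\Phi_c-\kappa+\lambda|\kappa|+\frac{\|z\|^2}{2}.\]
\end{lemma}

\begin{proof}
We have $\eta_c=\frac23\|z\|^2$. Set $d=\eta_c-\kappa$ and $D=\|Cz\|$, and note that $\|y\|\le\lambda+D$. By \eqref{eq:linear} and \eqref{eq:edge}, $f_v\le K_c(1+y+d)$.

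If $d\ge 0$, take $K_v=K_c(1+d)$ and $e_v=-dy/(1+d)$. Then
\begin{align*}
\Phi_v-\Phi_c&\le-\kappa+\frac{d(\lambda+D)-d^2/2}{1+d}=-\kappa+\lambda d+\frac{dD-(\lambda+1/2)d^2}{1+d}\\
&\le-\kappa+\lambda d+\frac{D^2}{4\lambda+2}\le-\kappa+\lambda|\kappa|+\left(\frac{2\lambda}{3}+\frac{\gamma}{4\lambda+2}\right)\|z\|^2.
\end{align*}
The coefficient of $\|z\|^2$ is convex in $\lambda$ and smaller than $0.48$ for both $\lambda=0$ and $\lambda=1/\sqrt3$.

If $d<0$, set $\delta=-d$, so $0<\delta\le\kappa$. Since $(1+\delta)(1+y-\delta)\le 1+y+\delta y$, we can take $K_v=K_c/(1+\delta)$ and $e_v=\delta y$. Then
\[\Phi_v-\Phi_c\le-\kappa+\delta^2/2+\delta(\lambda+D)\le-\kappa+\lambda\kappa+\kappa^2+D^2,\]
and $\kappa^2+D^2\le\gamma\|z\|^2\le\|z\|^2/2$ by \eqref{eq:norm}.
\end{proof}

In the remaining case, we give up half of the term $-\kappa$. In return, errors do not accumulate along long paths.

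\begin{lemma}
\label{lm:unary2}
Suppose that $v$ and its child $c$ are both unary, and that $z=[a_k,\eps_ca_l]+z^*$, where $k\ge 1$ and $l\ge 0$. Set $\kappa^*=\ip{b}{z^*}$. Then $v$ has an envelope with
\[\Phi_v\le\Phi_c-\frac{\kappa}{2}+\frac{\beta^2}{8}+\lambda|\kappa^*|+\frac{\|z^*\|^2}{2}.\]
\end{lemma}

\begin{proof}
Let $\nu=\|z^*\|$, so $|\kappa^*|\le\lambda\nu$. Proposition~\ref{prop:poly} and \eqref{eq:moment} give
\begin{equation}
\beta(1-\gamma+\beta)\le\kappa-\kappa^*\le\beta.\label{eq:kappa}
\end{equation}
We have $y=[\eps_c(1-xa_l),a_k]+Cz^*$, and the first summand has norm at most $\lambda\sqrt{1+\gamma}\le 1.2\lambda$. Since $1.2\lambda-0.2\le 1.8\lambda^2$, it follows that
\begin{equation}
\left(\|y\|-0.2\right)_+\le 1.8\lambda^2+0.64\nu.\label{eq:y}
\end{equation}
Let $\omega=|\ip{b}{e_c}|$. As $(1+1.2^2)\gamma<1$, the Cauchy--Schwarz inequality and \eqref{eq:norm} yield
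\begin{equation}
\|Ce_c\|+1.2\,\omega\le\|e_c\|.\label{eq:contract}
\end{equation}

Consider $g=(J+\eps_cB)(1+y_c+e_c)$, and note that $f_v\le K_cg$. The function $1+y_c+e_c$ is non-negative and has mean one, so $0\le g\le 2$. By \eqref{eq:linear},
\[g=1+y+\eps_cCe_c+d,\qquad\mbox{where } d=-\kappa-\eps_c\ip{b}{e_c}.\]

Suppose first that $d\le 0$. Since $g\le 2$, we have $g\le(g-d)/(1-d/2)$. Hence, we can take $K_v=K_c/(1-d/2)$ and $e_v=\eps_cCe_c$, and \eqref{eq:contract} gives
\[\Phi_v-\Phi_c\le-\log(1-d/2)-1.2\,\omega\le-\kappa/2+\kappa^2/8.\]
The last inequality is trivial for $\kappa\le 0$. For $\kappa>0$, it follows from \eqref{eq:log}, because $-d\ge\max\{0,\kappa-\omega\}$ implies $\log(1-d/2)\ge\log(1+\kappa/2)-\omega/2$. By \eqref{eq:kappa},
\[\frac{\kappa^2}{8}\le\frac{\beta^2}{8}+\frac{\beta|\kappa^*|}{4}+\frac{\beta\nu^2}{8},\]
which implies the required bound.

Suppose next that $d>0$. Take $K_v=K_c(1+d)$ and $e_v=(\eps_cCe_c-dy)/(1+d)$. Using \eqref{eq:contract}, \eqref{eq:log} and $\omega\ge d+\kappa$, we obtain that
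\begin{align*}
\Phi_v-\Phi_c&\le\log(1+d)+\frac{d\|y\|}{1+d}-1.2(d+\kappa)\\
&\le-1.2\,\kappa+\frac{d(\|y\|-0.2)-0.7d^2}{1+d}\le-1.2\,\kappa+\frac{5}{14}\left(\|y\|-0.2\right)_+^2.
\end{align*}
The estimates \eqref{eq:kappa} and \eqref{eq:y} imply that
\begin{align*}
-0.7\,\kappa&\le-0.416\lambda^2-0.7\lambda^4+\lambda|\kappa^*|+(0.7-\lambda)\lambda\nu,\\
\tfrac{5}{14}\left(\|y\|-0.2\right)_+^2&\le 1.16\lambda^4+0.83\lambda^2\nu+0.15\nu^2.
\end{align*}
It is therefore enough to show that
\[-(0.416-0.46\lambda^2)\lambda^2+(0.7-0.17\lambda)\lambda\nu-0.35\nu^2\le 0.\]
This holds for all $\nu$ if $(0.7-0.17\lambda)^2\le 1.4(0.416-0.46\lambda^2)$, i.e., if
\[0.6729\lambda^2-0.238\lambda\le 0.0924.\]
The left side is convex, vanishes for $\lambda=0$, and is smaller than $0.087$ for $\lambda=1/\sqrt3$.
\end{proof}

\section{Trees with no large even degrees}
\label{sec:main}

In this section, we prove Theorem~\ref{thm:main}. Until its proof, $T$ is a tree with a root $r$ such that every vertex has either one child or an even number of children, and both $r$ and its child are unary.

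We first describe a random orientation of $T$. A vertex is \emph{active} if it has an odd number of unary children. So, a unary vertex is active exactly when its child is unary. A pair of vertices is \emph{mixed} if exactly one of them is active. We fix disjoint pairs of vertices as follows.
\begin{itemize}
\item For every non-unary vertex $v$, split the children of $v$ into pairs so that at most one pair is mixed.
\item For every vertex $v$, split the children of the unary children of $v$ into pairs. If $v$ is active, one of them is left over, and we call it the \emph{heir} of $v$.
\end{itemize}
Every vertex other than $r$ and its child is either an heir or a member of one pair.

We now assign a sign $s(v)\in\{-1,1\}$ to each vertex. The root and its child get the sign $1$. The two vertices of each pair get opposite signs, uniformly at random and independently of the other pairs. The heir of $v$ gets the sign $s(v)$. We orient $T$ by setting $\eps_c=s(v)s(c)$ for every child $c$ of $v$. Every non-unary vertex is then balanced.

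The \emph{chain} of a vertex $v$ is the sequence that starts with $v$ and passes from each active vertex to its heir, until it reaches a vertex that is not active. All its vertices have the same sign. Let $k(v)$ be the number of active vertices in the chain of $v$.

A pair $\pi=\{w,\widetilde w\}$ with $k(w)\ge k(\widetilde w)$ is \emph{live} if $k(w)>k(\widetilde w)$. Let $N$ be the number of live pairs. For a live pair, set $\xi_\pi=s(w)$ and $a_\pi=a_{k(w)-k(\widetilde w)}$. If $v$ is a common ancestor of $w$ and $\widetilde w$, the \emph{level} of $\pi$ at $v$ is
\[\ell(v,\pi)=\dist(v,w)+2k(\widetilde w).\]
A fixed live pair has each level at no more than one vertex. For every vertex $v$, define the polynomials
\[q_v=s(v)\sum_{j\ge 1}\;\sum_{\ell(v,\pi)=2j}\xi_\pi(-x)^ja_\pi,\qquad
p_v=s(v)\sum_{j\ge 1}\;\sum_{\ell(v,\pi)=2j+1}\xi_\pi(-x)^ja_\pi.\]
Finally, let $v'$ be the child of $v$ if $v$ is unary, and the active vertex of the mixed pair of children of $v$ if there is such a pair. Set $h_v=s(v)s(v')a_{k(v')}$ if $v'$ is defined, and $h_v=0$ otherwise.

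\begin{lemma}
\label{lm:decomp}
Every vertex $v$ satisfies $z_v=[a_{k(v)},h_v]+[q_v,p_v]$.
\end{lemma}

\begin{proof}
We have $z_v=\sum_c\eps_c\sigma_cb+\sum_c\eps_cCz_c$. The sum $\sum_c\eps_c\sigma_c$ is the sum of $s(v)s(w)$ over the children $w$ of the unary children of $v$. Hence, it is $1$ if $v$ is active and $0$ otherwise. By induction,
\[z_v=\sum_w s(v)s(w)\,C^{\dist(v,w)}b,\]
where $w$ ranges over the active vertices in the subtree of $v$, including $v$ itself.

This subtree is partitioned into the chain of $v$, the chain of the child of $v$ if $v$ is unary, and the chains of the members of the pairs contained in the subtree. The chain of a vertex $w$ contributes $s(v)s(w)C^{\dist(v,w)}a_{k(w)}(-C^2)b$ to the sum. So, the two chains of a pair $\pi$ cancel unless $\pi$ is live, and in that case they contribute
\[s(v)\xi_\pi C^{\ell(v,\pi)}a_\pi(-C^2)b.\]
The pairs with level at least two give $[q_v,p_v]$. A pair has level one exactly when it is the mixed pair of children of $v$, so the remaining terms give $[a_{k(v)},h_v]$.
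\end{proof}

When the lemmas of Section~\ref{sec:local} are applied, the terms linear in $q_v$ and $p_v$ will be
\[L_v=\begin{cases}
-q_v&\mbox{if $v=r$,}\\
-q_v/2&\mbox{if $v\ne r$ is unary and active, and}\\
(a_{k(v)}-1)q_v+xh_vp_v&\mbox{otherwise.}
\end{cases}\]
The next lemma selects the orientation. Its statement involves no tournament.

\begin{lemma}
\label{lm:signs}
The signs can be chosen so that every $x\in[0,\gamma]$ satisfies
\[\sum_v\left(L_v+\frac{q_v^2+xp_v^2}{2}\right)\le x\left(0.37N+0.885\sqrt N\right).\]
\end{lemma}

\begin{proof}
We start with the quadratic terms. The polynomials $q_v$ and $p_v$ vanish at zero. By the Cauchy--Schwarz inequality, $\sum_v(q_v^2+xp_v^2)\le xQ$ on $[0,\gamma]$, where
\[Q=\sum_v\int_0^\gamma\left(q_v'(x)^2+\gamma\,p_v'(x)^2\right)\dd x.\]
The signs $\xi_\pi$ are independent, and each live pair has each level at most once. So Proposition~\ref{prop:poly} yields
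\begin{equation}
\EE\,Q\le N(1+\gamma)\sum_{j=1}^\infty\frac{j^2\gamma^{2j-1}}{2j-1}\le 0.52(1+\gamma)N\le 0.74N.\label{eq:Q}
\end{equation}

We next consider the polynomial $\Lambda=\sum_vL_v/x$. On $[0,\gamma]$, it is at most
\[M=\Lambda(0)+\int_0^\gamma\Lambda'(x)_+\dd x.\]
Write $\Lambda=\sum_\pi\xi_\pi\Lambda_\pi$, where $\xi_\pi\Lambda_\pi$ collects the terms that come from the occurrences of $\pi$ in the polynomials $q_v$ and $p_v$. Order all pairs by their distance from $r$, placing mixed pairs first among those at the same distance.

We claim that $\Lambda_\pi$ is determined by the signs of the pairs preceding $\pi$. Each of its terms depends only on a sign $s(v)$, where $v$ is a common ancestor of the members of $\pi$, or on a sign $s(v')$, where $\ell(v,\pi)\ge 3$. The vertex $v$ is closer to $r$ than $\pi$. The same holds for $v'$ unless $\pi$ consists of children of $v$. In that case, $\pi$ is not mixed while the pair containing $v'$ is. This proves the claim. Consequently, for every $x$,
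\begin{equation}
\EE\,\Lambda(0)=\EE\,\Lambda'(x)=0\qquad\mbox{and}\qquad\EE\,\Lambda'(x)^2=\sum_\pi\EE\,\Lambda_\pi'(x)^2.\label{eq:orth}
\end{equation}

We bound $\Lambda_\pi'$ using Proposition~\ref{prop:poly}. Up to its sign, the term of $\Lambda_\pi$ from level $2j$ is $x^{j-1}a_\pi$, $x^{j-1}a_\pi/2$ or $x^ja_\pi a_l$ for some $l$. Its derivative has absolute value at most $1$ if $j=1$, and at most $(j-1)x^{j-2}$ if $j\ge 2$; here we use that $jx\le j-1$ for $j\ge 2$. The term from level $2j+1$ is $\pm x^ja_\pi a_l$ for some $l\ge 0$, and its derivative has absolute value at most $jx^{j-1}$. Hence,
\[|\Lambda_\pi'(x)|\le 1+\frac{2}{(1-x)^2}.\]
A random variable $X$ with mean zero satisfies $\EE\,X_+=\frac12\EE|X|\le\frac12(\EE\,X^2)^{1/2}$. So \eqref{eq:orth} gives
\begin{equation}
\EE\,M\le\frac{\sqrt N}{2}\left(\gamma+\frac{2\gamma}{1-\gamma}\right)\le 0.885\sqrt N.\label{eq:M}
\end{equation}
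By \eqref{eq:Q} and \eqref{eq:M}, some choice of signs has $Q/2+M\le 0.37N+0.885\sqrt N$, and this choice has the required property.
\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We proceed by induction on the number of vertices of the tree $T$. The statement is trivial for trees with at most two vertices.

Suppose that two leaves have a common neighbor. We use the simplest case of the reduction from~\cite{HMNTW}. Deleting the two leaves creates no vertex of even degree larger than two, so the remaining tree has an anti-Sidorenko orientation. Direct one of the two deleted edges towards the common neighbor and the other away from it. The product of the in-degree and the out-degree of a vertex in an $n$-vertex tournament is at most $n^2/4$, so the resulting orientation of $T$ is anti-Sidorenko.

We may thus assume that no two leaves have a common neighbor. Root $T$ at an end $r$ of a longest path. The neighbor of $r$ has degree two, and every vertex has one child or an even number of children. Orient $T$ using the signs from Lemma~\ref{lm:signs}, and let $G$ be any tournament. By \eqref{eq:density}, it is enough to show that $\ip{1}{f_r}\le 1$.

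Construct envelopes of all non-root vertices, from the leaves upwards, using Lemmas~\ref{lm:balanced}, \ref{lm:unary1} and~\ref{lm:unary2}. By Lemma~\ref{lm:decomp}, the last of these applies with $z^*=[q_v,p_v]$. The vertices treated by Lemma~\ref{lm:unary1} are not active, so they satisfy $\kappa_v=\int q_v\dd m$. If $c$ is the child of $r$, then \eqref{eq:linear} and \eqref{eq:edge} give
\[\ip{1}{f_r}\le K_c(1+\eta_c-\kappa_r)\le\exp(\Phi_c-\kappa_r).\]
We sum the estimates over all vertices and expand them using \eqref{eq:spec} and Lemma~\ref{lm:decomp}. This yields
\begin{equation}
\log\ip{1}{f_r}\le\int\sum_v\left(S_v+\lambda|q_v|+L_v+\frac{q_v^2+xp_v^2}{2}\right)\dd m,\label{eq:total}
\end{equation}
where
\[S_v=\begin{cases}
-a_{k(r)}&\mbox{if $v=r$,}\\
-a_{k(v)}/2+\beta/8&\mbox{if $v\ne r$ is unary and active, and}\\
-a_{k(v)}+a_{k(v)}^2/2+xh_v^2/2&\mbox{otherwise.}
\end{cases}\]

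To bound $\sum_vS_v$, charge each term $xh_v^2/2$ to the vertex $v'$. Vertices that are not active then contribute nothing. Since $a_k^2\le a_k$, an active vertex $v\ne r$ contributes at most
\begin{equation}
-\frac{(1-x)a_{k(v)}}{2}+\frac{\beta}{8}\le-\frac{(1-\gamma)^2}{2}+\frac{1}{24}<0.\label{eq:active}
\end{equation}
For each live pair, one of its two chains contains a vertex $v$ with $k(v)=1$. These $N$ vertices are distinct and lie outside the chain of $r$. The chain of $r$ contributes $-1$ if $k(r)=1$. Otherwise, it contains a vertex $v\ne r$ with $k(v)=1$, and it contributes at most $-\frac32(1-\gamma)+\frac1{24}<-0.85$. Therefore,
\[\sum_vS_v\le-0.85+N\left(-\frac{1-x}{2}+\frac{\beta}{8}\right).\]
As each live pair has each level at most once, we also have
\[\sum_v|q_v|\le N\sum_{j\ge 1}x^j\le 1.69Nx.\]
Together with Lemma~\ref{lm:signs}, these bounds show that the integrand in \eqref{eq:total} is at most
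\[-0.85-N\left(\frac12-\frac{\beta}{8}\right)+x\left((0.87+1.69\lambda)N+0.885\sqrt N\right).\]
We now integrate using \eqref{eq:moment} and obtain that
\[\log\ip{1}{f_r}\le\beta\left(-0.85+0.36\sqrt N-\theta N\right),\]
where
\[\theta=\frac12-\frac{\lambda^2}{8}-(\gamma-\lambda^2)(0.87+1.69\lambda)\ge 0.147-0.685\lambda+0.745\lambda^2+1.69\lambda^3.\]
The cubic on the right is convex for $\lambda\ge 0$. At $\lambda=1/4$, its value exceeds $0.048$ and its derivative lies between $0$ and $0.005$. Hence, $\theta\ge 0.04$. Since $0.36\sqrt N-0.04N\le 0.81$ for every $N\ge 0$, we conclude that $\log\ip{1}{f_r}\le-0.04\beta\le 0$.
\end{proof}

\section{Spiders}
\label{sec:spider}

In this section, we prove Theorem~\ref{thm: spider}. The cancellation is needed only at the center of the spider, and so the signs can be chosen explicitly.

\begin{proof}[Proof of Theorem~\ref{thm: spider}]
By Theorem~\ref{thm:main}, we may assume that the number of legs is even. Root the spider at its center $r$. For $v\ne r$, let $d(v)$ be the distance from $v$ to the leaf of its leg. For each child $c$ of $r$ with $d(c)\ge 1$, we orient the path from $c$ to the leaf as a directed path. Its direction is recorded by $\sigma_c\in\{-1,1\}$. Induction on $d(v)$ shows that every vertex $v$ of this path with $d(v)\ge 1$ satisfies
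\[z_v=\left[a_{\lfloor d(v)/2\rfloor},\,\sigma_ca_{\lfloor(d(v)-1)/2\rfloor}\right]\qquad\mbox{and}\qquad
y_v=\left[\sigma_ca_{\lceil d(v)/2\rceil},\,a_{\lfloor d(v)/2\rfloor}\right].\]
Hence, $z_r=[q,p]$, where
\[q=\sum_{c:\,d(c)\ge 1}\eps_c\sigma_ca_{\lceil d(c)/2\rceil}\qquad\mbox{and}\qquad p=\sum_c\eps_ca_{\lfloor d(c)/2\rfloor}.\]

By Proposition~\ref{prop:poly}, the polynomials $a_k$ are totally ordered on $[0,\gamma]$. List the polynomials $a_{\lfloor d(c)/2\rfloor}$ in non-increasing order, and let the signs $\eps_c$ alternate along this list, starting with $1$. Then $r$ is balanced and $0\le p\le a$, where $a$ is the first polynomial of the list. Next, choose the signs $\sigma_c$ so that $\eps_c\sigma_c$ alternates, starting with $1$, along the non-increasing list of the polynomials in the sum defining $q$. Then $0\le q\le 1$.

Let $G$ be any tournament, and construct envelopes of all vertices using the lemmas of Section~\ref{sec:local}. The vertices with $d(v)\le 1$ have $z_v=0$ and add nothing to the bound on $\Phi_r$. By Lemma~\ref{lm:unary2} with $z^*=0$, a vertex with $d(v)\ge 2$ adds at most
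\[\int\left(-\frac{a_{\lfloor d(v)/2\rfloor}}{2}+\frac{\beta}{8}\right)\dd m\le 0.\]
By Lemma~\ref{lm:balanced}, the root adds at most
\[\int\left(-q+\frac{q^2+xp^2}{2}\right)\dd m\le\int\frac{xa}{2}\dd m.\]
If $a=0$, this gives $\Phi_r\le 0$. Otherwise, $a=a_{\lfloor d(c)/2\rfloor}$ for a child $c$ with $d(c)\ge 2$. The contributions of $r$ and $c$ then sum to at most $\int(-(1-x)a/2+\beta/8)\dd m$, which is non-positive as in \eqref{eq:active}. So $\Phi_r\le 0$ in both cases. Finally,
\[\ip{1}{f_r}\le K_r(1+\eta_r/2)\le\exp(\Phi_r)\le 1,\]
and the theorem follows from \eqref{eq:density}.
\end{proof}

\end{document}
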